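\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Unimodality beyond dimension ten]{Unimodality of the Betti numbers for Hamiltonian circle actions beyond dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The even Betti numbers of a closed Hamiltonian $S^1$-manifold with isolated fixed points are conjectured to be unimodal. This is known up to dimension ten, by arguments that remain valid when the two-form degenerates away from the critical points of the moment map. We show that ten is the exact limit of such arguments. In every dimension $2n\geq 12$, unimodality fails for a closed two-form which satisfies $\omega^n\geq 0$, is K\"ahler outside one hypersurface, and has a perfect Morse moment map. We also prove an averaged form of the conjecture in all dimensions. It gives $b_{2k}\geq (b_2+1)/2$ for $1\leq k\leq n-1$. The conjecture itself, for symplectic forms, remains open.
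\end{abstract}

\section{Introduction}

On a closed K\"ahler manifold, the hard Lefschetz theorem forces the even Betti numbers to increase up to the middle degree. Karshon asked whether a closed symplectic manifold has the hard Lefschetz property if it carries a Hamiltonian circle action with isolated fixed points. Tolman asked about the numerical consequence \cite[Problems 4.2 and 4.3]{JHKLM}.

\begin{conjecture}\label{conj}
If a closed connected symplectic manifold $M^{2n}$ admits a Hamiltonian circle action with isolated fixed points, then
$$b_0(M)\leq b_2(M)\leq\cdots\leq b_{2\lfloor n/2\rfloor}(M).$$
\end{conjecture}

This is immediate in dimension at most six. Y.~Cho and M.~K.~Kim \cite{CK} proved it in dimension eight, and Cho \cite{Ch3} recently proved it in dimension ten. It also holds for index-increasing moment maps \cite{Ch1}. Further linear inequalities among the Betti numbers appear in \cite{Ch2,Ch3,LR}. The first open case is $b_4\leq b_6$ in dimension twelve.

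Cho and Kim describe their argument as topological, and leave open whether it works in higher dimensions. The next definition isolates what is used in \cite{CK} and \cite{Ch3}. We write $\xi$ for the generator of the action.

\begin{definition}\label{def}
Let $M^{2n}$ be a closed connected oriented manifold with a circle action having finitely many fixed points. Let $\omega$ be an invariant closed two-form, and let $H$ be a function with $dH=-\iota_\xi\omega$. We call $(M,\omega,H)$ \textit{topologically Hamiltonian} if
\begin{enumerate}
\item every critical point of $H$ is a fixed point, and
\item $\omega^n>0$ at every fixed point.
\end{enumerate}
\end{definition}

Every manifold in Conjecture \ref{conj} is of this kind. Our main theorem answers the question about the method.

\begin{theorem}\label{main}
Let $n\geq 6$ and $3\leq j\leq n/2$. There is a simply connected topologically Hamiltonian manifold $(M^{2n},\omega,H)$ with
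$$b_{2j-2}(M)>b_{2j}(M).$$
Moreover, $\omega^n\geq 0$ everywhere, and $\omega$ is a K\"ahler form on the complement of a smooth invariant hypersurface containing no fixed point. For $n=6$, the even Betti numbers of $M$ are
$$1,\ 3,\ 4,\ 3,\ 4,\ 3,\ 1.$$
\end{theorem}

\begin{corollary}\label{threshold}
The even Betti numbers of all topologically Hamiltonian manifolds of dimension $2n$ are unimodal if and only if $2n\leq 10$.
\end{corollary}

In the same class, the hard Lefschetz property already fails in dimension eight.

\begin{theorem}\label{lefschetz}
For every $n\geq 4$ there is a topologically Hamiltonian manifold $(M^{2n},\omega,H)$ such that $[\omega]^{n-2}\colon H^2(M;\R)\to H^{2n-2}(M;\R)$ is not injective. It too has $\omega^n\geq0$ and is K\"ahler outside a smooth invariant hypersurface containing no fixed point.
\end{theorem}

The individual inequalities of Conjecture \ref{conj} can thus fail, but an averaged version of them holds in every dimension. The following theorem applies in particular to symplectic manifolds.

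\begin{theorem}\label{average}
Let $(M^{2n},\omega,H)$ be topologically Hamiltonian.
\begin{enumerate}
\item If $1\leq k\leq l\leq n/2$ and $i=l-k+1$, then
$$\frac{b_{2k}+b_{2k+2}+\cdots+b_{2l}}{i}\ \geq\ \frac{b_0+b_2+\cdots+b_{2i}}{i+1}.$$
In particular, $b_{2k}\geq (b_2+1)/2$ for all $1\leq k\leq n-1$.
\item For $1\leq k\leq n-1$,
$$b_{2k}\ \geq\ b_2-\dim\{\alpha\in H^2(M;\R):\alpha\cdot H^2(M;\R)\cdot H^{2k-2}(M;\R)=0\}.$$
In particular, if $H^{2n-2}(M;\R)$ is spanned by products of classes of degree two, then $b_2\leq b_{2k}$ for all $1\leq k\leq n-1$.
\end{enumerate}
\end{theorem}

Equality holds in (1) for $\CP^n$, and in (2) for the twelve-dimensional example of Theorem \ref{main} with $k=3$. For comparison, \cite{Ch3} gives $b_2\leq b_{2m}$ in dimension $4m+2$, and $b_2\leq 2b_8$ in dimension twenty. To our knowledge, no lower bound for $b_4$ in terms of $b_2$ alone was known in dimensions above twelve.

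We stress that Conjecture \ref{conj} is neither proved nor disproved here. The forms in Theorems \ref{main} and \ref{lefschetz} do degenerate along the hypersurface. The examples show that a proof in dimension twelve or more needs an input beyond Morse theory, localization and the positivity of $\omega^n$. They do not rule out arguments using an almost complex structure or holomorphic curves.

Our construction imitates the symplectic sum of Gompf \cite{Go}, along a submanifold of odd complex codimension $c\geq3$. It is related to symplectic origami \cite{CGP}, where $\omega^n$ changes sign across a hypersurface, and to multi-polytopes, for which the $g$-theorem is known to fail \cite{AM}. The point here is that all fixed points keep the same sign and the moment map acquires no new critical points. Moment maps of degenerate forms are studied at length in \cite{GGK}. Theorem \ref{average} is modelled on Stanley's inequalities for graded domains \cite{St}, and its proof uses a linear version of Kneser's addition theorem \cite{HLX,MZ}.

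\section{Equivariant cohomology}

This section collects the standard facts that we need and checks that Definition \ref{def} suffices for them. Cohomology has real coefficients, $S^1=\R/\Z$, and $H^*(BS^1)=\R[u]$ with $\deg u=2$.

Let $(M^{2n},\omega,H)$ be topologically Hamiltonian, with fixed point set $P$. Near $p\in P$ the form $\omega$ is symplectic. The equivariant Darboux theorem gives complex coordinates in which the action is linear with non-zero weights $w_1,\dots,w_n$ and
$$H=H(p)+w_1|z_1|^2+\cdots+w_n|z_n|^2.$$
Let $\lambda_p$ be the number of negative weights, and put $e_p=w_1\cdots w_n$, so that $e_p$ has sign $(-1)^{\lambda_p}$. By Definition \ref{def}(2), these coordinates are positively oriented. Hence $e_pu^n$ is the equivariant Euler class of $T_pM$.

A class in $H^{2j}_{S^1}(M)$ restricts to $f(p)u^j$ at each $p\in P$, for some function $f\in\R^P$. Let $F_j\subset\R^P$ be the space of these functions. Then
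$$\R\cdot 1=F_0\subset F_1\subset F_2\subset\cdots,\qquad F_iF_j\subset F_{i+j},$$
where $AB$ denotes the linear span of all products of elements of $A$ and $B$. For symplectic forms, the next proposition goes back to Kirwan \cite{Ki}; see also \cite{GT}.

\begin{proposition}\label{basic}
The following hold.
\begin{enumerate}
\item $M$ is simply connected, its odd Betti numbers vanish, and $b_{2j}(M)$ is the number of $p\in P$ with $\lambda_p=j$.
\item The restriction $H^{2j}_{S^1}(M)\to F_j$ is an isomorphism, and the graded ring $\bigoplus_j F_j/F_{j-1}$ is $H^*(M)$. In particular, $\dim F_j=b_0+b_2+\cdots+b_{2j}$.
\item For each $p\in P$ there are $\tau_p^+\in F_{\lambda_p}$ and $\tau_p^-\in F_{n-\lambda_p}$, both non-zero at $p$, such that $\tau_p^\pm(q)=0$ whenever $q\neq p$ and $\pm H(q)\leq\pm H(p)$.
\item $H|_P\in F_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Definition \ref{def}(1), $H$ is an invariant Morse function with critical set $P$ and indices $2\lambda_p$. This gives (1).

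The relative equivariant cohomology of the sublevel sets across a critical value is a free $\R[u]$-module, with one Thom class of degree $2\lambda_p$ for each critical point $p$ on that level. All degrees are even, so the connecting homomorphisms vanish. The Thom classes therefore extend to an $\R[u]$-basis of $H^*_{S^1}(M)$, which maps to a basis of $H^*(M)$. Their restrictions to $P$ are the functions $\tau_p^+$. These are triangular with respect to $H$, which proves (2). Applying the same argument to $-H$ completes (3).

Finally, $-\omega+Hu$ is an equivariantly closed form, which proves (4).
\end{proof}

We use the localization formula \cite{AB,BV} in the following form. It requires only that $M$ be closed and oriented.

\begin{theorem}\label{localization}
If $f\in F_{n-1}$, then $\displaystyle\sum_{p\in P}\frac{f(p)}{e_p}=0$.
\end{theorem}

\section{Main theorem}

We obtain the examples as quotients, in the way one obtains toric manifolds from $\C^N$. The only change is that a factor $\C^c$ is replaced by two copies of $\C^c$ joined at the origin by a neck.

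Fix integers $m\geq1$ and $a,b\geq0$ such that $c=a+b$ is odd and at least $3$, and put $n=m+c$. On a complex vector space with coordinates $z_i$, let
$$\theta_z=\frac1{2\pi}\sum_i|z_i|^2\,d\arg z_i.$$
The rotation of $z_i$ has moment map $|z_i|^2$ with respect to $d\theta_z$. Consider the manifold
$$W=\C^{m+1}\times S^{2c-1}\times\R\times\C^2$$
with coordinates $z=(z_0,\dots,z_m)$, $v=(v',v'')\in S^{2c-1}\subset\C^a\times\C^b$, $r\in\R$ and $\zeta=(\zeta_+,\zeta_-)$. Put
$$\theta=\theta_z+r\theta_v+\theta_\zeta,\qquad\Omega=d\theta.$$
Since $\theta_v$ is a contact form on the sphere and
$$\big(d(r\theta_v)\big)^c=c\,r^{c-1}\,dr\wedge\theta_v\wedge(d\theta_v)^{c-1},$$
the top power of $\Omega$ is $r^{c-1}$ times a volume form on $W$.

Let $G=(S^1)^3$, regarded as a group of triples of unit complex numbers, act by
$$(t_0,t_+,t_-)\cdot(z,v',v'',r,\zeta_+,\zeta_-)=(t_0z,\ t_0t_-^{-1}v',\ t_0^{-1}t_+v'',\ r,\ t_+\zeta_+,\ t_-\zeta_-).$$
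This action preserves $\theta$ and has a moment map $\mu\colon W\to\R^3$. For $s,\sigma>0$, the level set $Q=\mu^{-1}(s,\sigma,\sigma)$ is given by
\begin{equation}\label{level}
\begin{aligned}
|z|^2+r|v'|^2-r|v''|^2&=s,\\
|\zeta_+|^2+r|v''|^2&=\sigma,\\
|\zeta_-|^2-r|v'|^2&=\sigma.
\end{aligned}
\end{equation}

\begin{lemma}\label{quotient}
The quotient $M=Q/G$ is a closed $2n$-manifold, and $\Omega$ descends to a closed two-form $\omega$ on $M$. We have $\omega^n=r^{c-1}\nu$ for a volume form $\nu$. The set $\Sigma=\{r=0\}$ is a smooth hypersurface, and it is an $S^{2c-1}$-bundle over $\CP^m$.
\end{lemma}

\begin{proof}
Consider a point of $Q$ with $r\geq0$. By \eqref{level}, $r|v''|^2\leq\sigma$ and $r|v'|^2\leq s+\sigma$, so $r\leq s+2\sigma$. Suppose that $(t_0,t_+,t_-)$ fixes this point.
\begin{itemize}
\item The third equation gives $\zeta_-\neq0$, so $t_-=1$.
\item The first gives $(z,v')\neq0$, so $t_0=1$.
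\item The second gives $(\zeta_+,v'')\neq0$, so $t_+=1$.
\end{itemize}
For $r\leq0$ we argue in the same way, exchanging the roles of $(v',\zeta_+)$ and $(v'',\zeta_-)$. Hence $Q$ is compact and $G$ acts freely on it.

Where $r\neq0$, the form $\Omega$ is symplectic, so freeness implies that $\mu$ is a submersion. Where $r=0$, the coordinates $z,\zeta_+,\zeta_-$ are non-zero. Rescaling them varies the three components of $\mu$ independently, with $r$ fixed. So $Q$ is smooth and is transverse to $\{r=0\}$. The projection $\Sigma\to\CP^m$ is given by $[z]$.

The $G$-orbits are $\Omega$-orthogonal to $TQ$, so $\Omega|_Q$ descends to $M$. Through $d\mu$, the form $\Omega$ pairs the orbit directions perfectly with the normal bundle of $Q$. In local frames, the Pfaffian of $\Omega$ is therefore a nowhere vanishing multiple of the Pfaffian of $\omega$. This gives the formula for $\omega^n$.
\end{proof}

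We orient $M$ by $\nu$. \textit{Since $c$ is odd}, $\omega^n\geq0$ everywhere, and $\omega^n>0$ outside $\Sigma$.

Next we identify the two sides of $\Sigma$. On $\{r>0\}$, put $x=\sqrt r\,v\in\C^c\setminus\{0\}$, and use $t_-$ to make $\zeta_-$ real and positive. On $\{r<0\}$, put $x=\sqrt{-r}\,\bar v$, and use $t_+$ to make $\zeta_+$ real and positive. In both cases $r\theta_v=\theta_x$. Thus $\{\pm r>0\}\subset M$ is symplectomorphic to $M_\pm\setminus Z$, where $M_\pm$ are the toric K\"ahler manifolds
\begin{align*}
M_+&=\{\,|z|^2+|x'|^2-|x''|^2=s,\ \ |\zeta_+|^2+|x''|^2=\sigma\,\}/(S^1)^2,\\
M_-&=\{\,|z|^2-|x'|^2+|x''|^2=s,\ \ |\zeta_-|^2+|x'|^2=\sigma\,\}/(S^1)^2,
\end{align*}
and $Z=\{x=0\}\cong\CP^m$ in each of them. The manifold $M_+$ is a $\CP^b$-bundle over $\CP^{n-b}$, and $M_-$ is a $\CP^a$-bundle over $\CP^{n-a}$. In particular, $M$ is connected, and $\omega$ is K\"ahler outside $\Sigma$.

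Choose integers $A_1,\dots,A_c>m$. Let the circle act on $W$ with weight $i$ on $z_i$ and weight $A_j$ on $v_j$. This action descends to $M$, with moment map
$$H=\sum_{i=0}^m i\,|z_i|^2+r\sum_{j=1}^cA_j|v_j|^2.$$
On $M_\pm$ this function is $\sum i|z_i|^2\pm\sum A_j|x_j|^2$.

\begin{proposition}\label{example}
For a generic choice of the $A_j$, the triple $(M,\omega,H)$ is topologically Hamiltonian and has no fixed point on $\Sigma$. Writing $\mathcal P_X(t)=\sum_j b_{2j}(X)t^j$, we have
\begin{equation}\label{poincare}
\mathcal P_M=\mathcal P_{M_+}+\mathcal P_{M_-}-(1+t^c)\,\mathcal P_Z.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $H$ has no critical point on $\Sigma$. The restriction $H|_\Sigma$ is the pull-back of the standard Morse function on $\CP^m$. So it is critical only over the coordinate points. Over the $i$-th coordinate point, vary $r$ while keeping $[z]$ and $v$ fixed. By \eqref{level},
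$$H=i\big(s-r|v'|^2+r|v''|^2\big)+r\sum_jA_j|v_j|^2$$
along this path. Its derivative in $r$ is at least $\min_jA_j-m>0$. Fixed points are critical points of $H$, so there are none on $\Sigma$.

Outside $\Sigma$ the form is symplectic. There the critical points of $H$ are the fixed points, and $\omega^n>0$ at them. It remains to check finiteness. The moment polytope of $M_\pm$ has coordinates $|z_1|^2,\dots,|z_m|^2,|x_1|^2,\dots,|x_c|^2$, and $H$ is a linear function on it. We need $H$ to be non-constant on every edge. If some $|x_j|^2$ varies along the edge, this holds for generic $A_j$. Otherwise the edge is an edge of a simplex $\{|z|^2=\mathrm{const}\}$, and it holds because the coefficients $0,1,\dots,m$ are distinct.

The fixed points of $M$ are therefore those of $M_+$ and $M_-$ that do not lie on $Z$, with the same indices. At the $i$-th coordinate point of $Z\subset M_+$, the normal weights are $A_j-i$ along $x'$ and $A_j+i$ along $x''$. All of them are positive. In $M_-$ they are the negatives of these numbers. So this point has $\lambda=i$ in $M_+$ and $\lambda=i+c$ in $M_-$. Now \eqref{poincare} follows from Proposition \ref{basic}(1).
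\end{proof}

Multiplying by a projective space with a linear circle action having isolated fixed points preserves Definition \ref{def}. It also preserves the additional properties of $\omega$ stated in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c\leq n/2$, and take $a=c-1$ and $b=1$. For $i\leq n/2$ we have
$$b_{2i}(M_+)=1+\min(i,1),\qquad b_{2i}(M_-)=1+\min(i,c-1).$$
In this range, the coefficient of $t^i$ in $(1+t^c)\mathcal P_Z$ is $1$ for $i<c$ and $2$ for $i\geq c$. By \eqref{poincare},
\begin{equation}\label{betti}
b_{2i}(M)=\begin{cases}i+2&\text{if }1\leq i\leq c-1,\\ c&\text{if }c\leq i\leq n/2.\end{cases}
\end{equation}

If $j$ is odd, take $c=j$. Then $b_{2j-2}(M)=j+1$ and $b_{2j}(M)=j$. For $n=6$ this gives the stated list.

If $j$ is even, let $N$ be the manifold just constructed with $c=j-1$ and dimension $2(n-1)$. Put $M=N\times\CP^1$. Then
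$$b_{2j}(M)-b_{2j-2}(M)=b_{2j}(N)-b_{2j-4}(N)=c-(c+1)=-1.$$
Here we used \eqref{betti}, together with Poincar\'e duality on $N$ when $j=n/2$.

In both cases $M$ is simply connected, by Proposition \ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Theorem \ref{main} covers $2n\geq12$. Since $H|_P$ is not constant, Proposition \ref{basic} gives $b_2\geq1=b_0$, which settles $2n\leq6$. In dimensions eight and ten, the inequality $b_2\leq b_4$ is \cite[Theorem C]{Ch3}, the eight-dimensional case being due to \cite{CK}. When the fixed points are isolated, the proof in \cite[Section 3]{Ch3} uses only Proposition \ref{basic}, Theorem \ref{localization} and the signs of the $e_p$. Hence it applies to every topologically Hamiltonian manifold.
\end{proof}

\begin{remark}
The last paragraph of \cite{Ch3} asks whether, in dimension twelve, a class in $H^4_{S^1}(M)$ is determined by its values at the points with $\lambda_p\in\{1,3\}$ and at one further point. In the setting of Definition \ref{def} the answer is no. In our example these are seven points, while $\dim H^4_{S^1}(M)=8$.
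\end{remark}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Take $m=1$, $a=3$ and $b=0$, so that $n=4$. Then $M_+=\CP^4$, and $M_-$ is a $\CP^3$-bundle over $\CP^1$. By \eqref{poincare}, $b_2(M)=2$.

By the proof of Lemma \ref{quotient}, the level sets $Q$ form a proper smooth family of principal $G$-bundles over the quadrant $s,\sigma>0$. We use this family to identify the cohomology rings of their quotients. If $(\vartheta_0,\vartheta_+,\vartheta_-)$ is a connection on $Q$, then the form $\theta-s\vartheta_0-\sigma(\vartheta_++\vartheta_-)$ is basic. Hence
$$[\omega]=s\beta+\sigma\gamma,$$
where $\beta=[d\vartheta_0]$ and $\gamma=[d\vartheta_++d\vartheta_-]$ do not depend on $s$ and $\sigma$.

The moment polytope of $M_+$ is a simplex of size $s$. That of $M_-$ is
$$\{(y_0,y_1,y_2,y_3)\in\R^4_{\geq0}:\ y_1+y_2+y_3\leq\sigma,\ \ y_0\leq s+y_1+y_2+y_3\},$$
which has volume $s\sigma^3/6+\sigma^4/8$. Both sides of $\Sigma$ are positively oriented, so
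$$\int_M(s\beta+\sigma\gamma)^4=s^4+4s\sigma^3+3\sigma^4.$$
The intersection numbers are therefore
$$\beta^4=1,\qquad\beta^3\gamma=\beta^2\gamma^2=0,\qquad\beta\gamma^3=1,\qquad\gamma^4=3.$$
In particular, $\beta$ and $\gamma$ form a basis of $H^2(M)$.

Now take $s=1$ and $\sigma=2$. In this basis, the bilinear form $(\alpha_1,\alpha_2)\mapsto\int_M\alpha_1\alpha_2\,\omega^2$ has matrix
$$\begin{pmatrix}1&4\\4&16\end{pmatrix}.$$
By Poincar\'e duality, the non-zero class $\alpha=4\beta-\gamma$ satisfies $\alpha[\omega]^2=0$.

For $n>4$, take the product with $(\CP^{n-4},\omega')$. Every non-zero term in the expansion of $[\omega+\omega']^{n-2}$ contains $[\omega]^2$, so this power annihilates $\alpha$.
\end{proof}

\section{Lower bounds in all dimensions}

The proofs in \cite{CK,Ch3} compare the signs in the localization formula. Here we use instead the growth of the spaces $F_j$ under multiplication.

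For a finite set $S$ and a subspace $V\subset\R^S$, put
$$\St(V)=\{f\in\R^S: fV\subset V\}.$$
This is a subalgebra containing $1$. Every such subalgebra consists of the functions that are constant on the blocks of some partition of $S$. The next lemma is a case of the linear Kneser theorem of Mirandola and Z\'emor \cite{MZ}, which adapts that of Hou, Leung and Xiang \cite{HLX}. We include the short proof.

\begin{lemma}\label{kneser}
Let $A,B\subset\R^S$ be subspaces containing $1$. If $\St(AB)$ consists of constants, then
$$\dim AB\geq\dim A+\dim B-1.$$
\end{lemma}

\begin{proof}
Call a function a unit if it vanishes nowhere. In a subspace containing $1$, the units form a non-empty open set, so they span it.

We claim that for any subspaces $A,B$ containing $1$, there are a subalgebra $R\ni1$ of $\R^S$ and an $R$-submodule $V$ with
$$A\subset V\subset AB,\qquad\dim V+\dim R\geq\dim A+\dim B.$$
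If $AB=A$, take $V=A$ and let $R$ be the algebra generated by $B$. Otherwise, choose a unit $e\in A$ with $eB\not\subset A$, and put
$$A'=A+eB,\qquad B'=B\cap e^{-1}A.$$
Both spaces contain $1$. Moreover $A'B'\subset AB$, $\dim A'+\dim B'=\dim A+\dim B$, and $\dim B'<\dim B$. The claim follows by induction on $\dim B$.

For each unit $g\in B$, apply the claim to $A$ and $g^{-1}B$, and multiply by $g$. We obtain a subalgebra $R_g$ and an $R_g$-module $V_g$ with
$$gA\subset V_g\subset AB,\qquad\dim V_g+\dim R_g\geq\dim A+\dim B.$$
There are only finitely many subalgebras, and finitely many proper subspaces cannot cover an open subset of $B$. So there is one subalgebra $R$ such that the units $g$ with $R_g=R$ span $B$. The sum of the corresponding modules $V_g$ is $AB$. Hence $R\subset\St(AB)$, so $\dim R=1$, and the inequality follows.
\end{proof}

To apply the lemma we must exclude blocks that meet only a few levels of $H$. For $T\subset P$, let $1_T$ be its indicator function.

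\begin{lemma}\label{onelevel}
Let $T\subset P$ be a non-empty set on which $H$ is constant. If $l\leq n/2$, then $1_T\notin F_l$.
\end{lemma}

\begin{proof}
Suppose that $1_T\in F_l$, and let $p\in T$. By Proposition \ref{basic}(3), the functions $1_T\tau_p^+$ and $1_T\tau_p^-$ are non-zero at $p$ and vanish elsewhere. By Theorem \ref{localization}, neither lies in $F_{n-1}$. Therefore
$$l+\lambda_p\geq n\qquad\text{and}\qquad l+n-\lambda_p\geq n,$$
which forces $\lambda_p=l=n/2$. This holds for every $p\in T$, so the numbers $e_p$ with $p\in T$ all have the same sign. Then $\sum_{p\in T}1/e_p\neq0$, contradicting Theorem \ref{localization} for $f=1_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Let $i,k\geq1$ and $l=i+k-1$. Put $A=F_i$ and $B=F_{k-1}$, so that $AB\subset F_l$. Let $R=\St(AB)$, and let $S_1,\dots,S_d$ be the blocks of the corresponding partition of $P$. Write $A_h$ and $B_h$ for the restrictions of $A$ and $B$ to $S_h$.

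Since $1_{S_h}\in R$, we have $AB=\bigoplus_hA_hB_h$. A function stabilizing $A_hB_h$, extended by zero, lies in $R$, so it is constant on $S_h$. By Lemma \ref{kneser},
$$\dim F_l\geq\sum_{h=1}^d(\dim A_h+\dim B_h-1).$$
As $\sum_h\dim B_h\geq\dim F_{k-1}$, Proposition \ref{basic}(2) gives
\begin{equation}\label{blocks}
b_{2k}+\cdots+b_{2l}\geq\sum_{h=1}^d(\dim A_h-1).
\end{equation}

(1) Assume that $l\leq n/2$. We claim that $H$ takes more than $i$ values on each $S_h$. If not, there is a polynomial $\varphi$ of degree at most $i$ such that $1_{S_h}\varphi(H)=1_T$, where $T$ is a non-empty subset of one level of $H$. Since $\varphi(H)\in A\subset AB$ and $1_{S_h}\in R$, we get $1_T\in AB\subset F_l$. This contradicts Lemma \ref{onelevel}.

Thus $1,H,\dots,H^i$ are linearly independent on $S_h$, and $\dim A_h\geq i+1$. The right side of \eqref{blocks} is then at least
$$\frac{i}{i+1}\sum_{h=1}^d\dim A_h\ \geq\ \frac i{i+1}\dim F_i\ =\ \frac i{i+1}(b_0+\cdots+b_{2i}).$$
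This is the first assertion. Taking $i=1$ gives the second for $k\leq n/2$, and Poincar\'e duality gives it for the remaining $k$.

(2) Take $i=1$, so that $A=F_1$ and $l=k$. The space $\bigoplus_hA_h$ contains $F_1+R$, and $\dim R=d$. So \eqref{blocks} gives
$$b_{2k}\geq\dim(F_1+R)-\dim R=b_2-\dim\big((F_1\cap R)/F_0\big).$$
If $f\in F_1\cap R$, then $fF_1F_{k-1}\subset F_1F_{k-1}\subset F_k$. By Proposition \ref{basic}(2), the class $\alpha\in H^2(M)$ of $f$ satisfies $\alpha\cdot H^2(M)\cdot H^{2k-2}(M)=0$. This proves the inequality.

Such a class $\alpha$ annihilates every product of $n-1$ classes of degree two, since $k\leq n-1$. If these products span $H^{2n-2}(M)$, then $\alpha=0$ by Poincar\'e duality.
\end{proof}

\begin{remark}
Theorem \ref{average} also limits how badly unimodality can fail in dimension twelve. There, a function $f\in F_2$ vanishing at all points with $\lambda_p$ odd is zero, by Theorem \ref{localization} applied to $f^2$. Hence $1+b_2+b_4\leq 2b_2+b_6$; compare \cite[Corollary 7.6]{LR}. Together with $b_2\leq2b_6-1$, this gives
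$$b_4\leq 3b_6-2.$$
\end{remark}

\end{document}
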